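\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{An Elementary Approach to Periodic Orbits in the Gutzwiller-type Anisotropic Kepler Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the reduced Gutzwiller-type anisotropic Kepler problem, Hu, Ou, Qiao and Yang compared the rotation number of the planar Kepler orbit with its action and the contact volume, and deduced that the compact energy surfaces carry infinitely many periodic orbits. We give a short and self-contained proof of their theorem. The rotation number is estimated by a single Sturm comparison with an explicitly solvable equation, which covers all parameters at once and needs no index theory. The periodic orbits come from an elementary argument about a reversible map of the disk, which replaces the use of embedded contact homology.
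\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 70F10, 37J46, 34C10, 37E45

\bigskip
\noindent{\bf Key Words:} anisotropic Kepler problem, brake orbits, rotation number, Sturm comparison, reversible maps

\tableofcontents

\section{Introduction and main results}

Several symmetric subsystems of the spatial $n$-body problem have only two degrees of freedom once the angular momentum is fixed. One example is the hip-hop motion of two regular polygons, found numerically by Davies, Truman and Williams \cite{DTW83} and studied variationally by Chenciner and Venturelli \cite{CV00} and by Terracini and Venturelli \cite{TV07}. Others are the isosceles three-body problem and the pyramidal problem. Hu, Ou, Qiao and Yang \cite{HOQY26} treat them together through the Hamiltonian
\begin{equation}\label{eq:H}
H(p_r,p_z,r,z)=\frac12(p_r^2+p_z^2)+\frac{\varpi^2}{2r^2}-\frac{A_0}{r}-\sum_{i=1}^{\fn}\frac{A_i}{\sqrt{r^2+B_iz^2}},\qquad r>0,
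\end{equation}
with $A_0\ge0$ and $A_i,B_i>0$ for $1\le i\le\fn$. The case $A_0=0$, $\fn=1$ is the reduced form of Gutzwiller's anisotropic Kepler problem \cite{G73}. The constant $\varpi$ is the angular momentum about the $z$-axis, so periodic orbits of \eqref{eq:H} are relative periodic orbits in space. We write
\[
C=\sum_{i=0}^{\fn}A_i,\qquad D=\sum_{i=1}^{\fn}A_iB_i,\qquad \beta=\frac DC-1 .
\]

Fix an energy $h$ with $-C^2<2h\varpi^2<-A_0^2$. Then $\M=H^{-1}(h)$ is a three-sphere. Being a compact regular level of a mechanical Hamiltonian, it has a contact form $\lambda$ with $d\lambda=\omega|_{\M}$, where $\omega=dp_r\wedge dr+dp_z\wedge dz$; see \cite[Chapter 4]{HZ94}. The circle $\zeta_p=\M\cap\{p_z=z=0\}$ is the \emph{planar Kepler orbit}, of eccentricity $\fe=(1+2h\varpi^2/C^2)^{1/2}\in(0,1)$. Its minimal Reeb period and the contact volume are
\[
T_p=\int_{\zeta_p}\lambda,\qquad \vol(\M,\lambda)=\int_{\M}\lambda\wedge d\lambda .
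\]
Its \emph{Seifert rotation number} $\hat\rho_p$ is the mean number of turns per period of the transverse linearized flow, counted relative to a Seifert surface of $\zeta_p$. A \emph{brake orbit} is a periodic orbit on which $p_r=p_z=0$ at some time.

Our purpose is to give a simple proof of the following result, which is \cite[Theorem 1.1]{HOQY26} except for the mention of brake orbits.

\begin{thm}\label{thm:main}
Let $A_0\ge0$, $A_i,B_i>0$ for $1\le i\le \fn$, and $-C^2<2h\varpi^2<-A_0^2$. If $D\ge C$, then
\[
\hat\rho_p\ \ge\ T_p^2/\vol(\M,\lambda),
\]
with equality exactly when $A_0=0$ and $B_1=\dots=B_{\fn}=1$. Whether or not equality holds, $\M$ carries infinitely many periodic orbits, and in fact infinitely many brake orbits.
\end{thm}

\begin{rem}
It is checked in \cite{HOQY26} that $D>C$ for the hip-hop $(1+2n)$-body problem with $n\ge2$ and for the $n$-pyramidal problem with $2\le n\le472$. So the proof below also serves for these applications.
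\end{rem}

The proof in \cite{HOQY26} has two difficult ingredients. The first is the inequality $\hat\rho_p>\sqrt{1+\beta}$ for $\beta>0$, which is a statement about the Hill equation
\begin{equation}\label{eq:Hill}
u''+\Big(1+\frac{\beta}{1+\fe\cos\theta}\Big)u=0 .
\end{equation}
For $\beta\le 6/\fe+3$ it is taken from the work of Hu, Liu, Ou, Qiao and Salom\~ao \cite{HLOQS26} on the isosceles problem, which uses Fourier analysis, Morse index estimates and the degenerate curves of \eqref{eq:Hill}. Larger $\beta$ are treated in \cite{HOQY26} by a blow-up and a Sturm comparison, in two ranges of $\fe$. We replace all of this with one pointwise inequality for the coefficient of \eqref{eq:Hill}. In a few lines it gives the stronger bound
\begin{equation}\label{eq:gap}
\hat\rho_p^{\,2}\ \ge\ 1+\beta+\frac{\beta^2\fe^2}{4\beta+3}\qquad\text{for all }\beta\ge0 .
\end{equation}

The second ingredient is the work of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL23,CHHL26}, based on embedded contact homology. It implies that $\vol(\M,\lambda)=T_p^2/\hat\rho_p$ if there are only finitely many periodic orbits. The related results of \cite{HLOQS26}, and of Hu, Ou and Qiao \cite{HOQ26} on Gutzwiller's problem with $B_1\le1$, also depend on \cite{CHHL23}. For maps of the disk, the corresponding identity says that the Calabi invariant of a pseudo-rotation equals its rotation number. This is due to Hutchings \cite{H16} and Pirnapasov \cite{P21}, and Le Calvez \cite{LC22} proved a version by generating functions. We observe that when the map is reversible, as it is here, the identity has a one-page proof.

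Some of our steps are borrowed. The reduction to a disk and the use of winding numbers in this setting come from \cite{HLOSY25,HLOQS26}. Lemma \ref{lem:wind}(i) is the formula of Fathi \cite{F80} and Gambaudo--Ghys \cite{GG97}, and we prove it by a real-variable form of Shelukhin's computation \cite{S14}. Iterating the symmetry line of a reversible map goes back to Birkhoff \cite{B15}. The area arguments in Steps 1 and 2 of Proposition \ref{prop:crit} are close to those of Kang \cite{K18}, whose results could also be combined with \cite{HOQY26} to obtain the brake orbits. The use of Jensen's inequality in Proposition \ref{prop:vol} is that of \cite{HOQY26}, and the Kepler volume was first computed by Hu, Qiao and Yu \cite{HQY26}. All these steps are proved here in full. Besides calculus and plane topology, we use only Sturm's comparison theorem, Poincar\'e's rotation number and recurrence theorem, and Birkhoff's ergodic theorem.

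Section \ref{sec:pre} reduces the flow to a disk and proves the criterion for infinitely many brake orbits. Section \ref{sec:vol} bounds the volume. Section \ref{sec:rot} proves \eqref{eq:gap} and then Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

Measuring positions in units of $\varpi^2/C$ and momenta in units of $C/|\varpi|$ multiplies $H$ and $\omega$ by positive constants. It does not change $\beta$, $\fe$, $\hat\rho_p$ or $T_p^2/\vol(\M,\lambda)$. We may therefore assume $\varpi=C=1$. With the convention $B_0=0$, we then have
\[
\sum_{i=0}^{\fn}A_i=1,\qquad \sum_{i=0}^{\fn}A_iB_i=1+\beta,\qquad -1<2h<-A_0^2 .
\]
Lebesgue measure is denoted by $|\cdot|$.

\subsection{The energy surface and the return map}

Introduce coordinates $x=(p,q)$, $I\ge0$ and $\phi\in\rr/2\pi\zz$ by
\[
p=\sqrt r\,p_r,\qquad q=2\sqrt r,\qquad z=\sqrt{2I}\cos\phi,\qquad p_z=-\sqrt{2I}\sin\phi ,
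\]
so that $\omega=dp\wedge dq+dI\wedge d\phi$. On $\{I=0\}$ the inequality $H\le h$ defines
\[
\Upsilon=\{(p,q):\ q>0,\ \ p^2+4/q^2+|h|q^2/2\le2\}.
\]
This is a smooth compact convex disk, symmetric under $\sigma(p,q)=(-p,q)$. The orbit $\zeta_p$ runs counterclockwise along $\partial\Upsilon$.

Since $H$ is a smooth function of $p_z^2$ and $z^2$, it is smooth in $(x,I,\phi)$ up to and across $I=0$. Moreover
\begin{equation}\label{eq:phi}
\dot\phi=\partial_IH=\sin^2\phi+\cos^2\phi\sum_{i=1}^{\fn}\frac{A_iB_i}{(r^2+B_iz^2)^{3/2}}>0,
\end{equation}
and $\lim_{I\to\infty}H\ge \frac1{2r^2}-\frac{A_0}r\ge-\frac{A_0^2}2>h$. By the implicit function theorem,
\[
\{H\le h\}=\{x\in\Upsilon,\ 0\le I\le K(\phi,x)\},\qquad \M=\{x\in\Upsilon,\ I=K(\phi,x)\},
\]
where $K\ge0$ is smooth on $\rr/2\pi\zz\times\Upsilon$ and vanishes exactly when $x\in\partial\Upsilon$. In particular $\M$ is a three-sphere, and $\Sigma=\M\cap\{z=0,\ p_z\ge0\}$ is a Seifert disk for $\zeta_p$. On $\M$ the form $\lambda$ differs from $p_rdr+p_zdz$ by a closed form, so Stokes' theorem gives
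\begin{equation}\label{eq:Stokes}
T_p=\int_\Sigma\omega=|\Upsilon|,\qquad
\vol(\M,\lambda)=2\,|\{H\le h\}|=2\int_0^{2\pi}\!\!\int_\Upsilon K\,dx\,d\phi .
\end{equation}

By \eqref{eq:phi} we can use $\phi$ as time. Let $J$ be the rotation by $\pi/2$ and $\nabla$ the gradient in $x$. From $\dot x=J\nabla H$ and $\nabla H=-\partial_IH\,\nabla K$ on $\M$ we get
\begin{equation}\label{eq:disk}
dx/d\phi=-J\nabla K(\phi,x).
\end{equation}
The solutions define area-preserving diffeomorphisms $\psi_\phi$ of $\Upsilon$ with $\psi_0=\mathrm{id}$. The \emph{return map} is $f=\psi_{2\pi}$. Since $K(-\phi,\sigma x)=K(\phi,x)$, it is reversible:
\begin{equation}\label{eq:rev}
\sigma f\sigma=f^{-1}.
\end{equation}
Let $\ell=\Upsilon\cap\{p=0\}$. At $\phi=0$ the points of $\ell$ satisfy $p_r=p_z=0$, and a periodic orbit other than $\zeta_p$ meets $\{\phi=0\}$ in a finite set. Hence $\M$ carries infinitely many brake orbits if $f$ has infinitely many periodic points on $\ell$.

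\subsection{Rotation numbers and winding numbers}

Along $\zeta_p$, the vectors $\partial_{p_z},\partial_z$ form a positive frame of $T\M$ modulo the flow direction. It is the Seifert frame, because $\partial_{p_z}$ is tangent to $\Sigma$. In this frame the linearized flow is
\begin{equation}\label{eq:lin}
\dot z=p_z,\qquad \dot p_z=-(1+\beta)\,r_p(t)^{-3}z,
\end{equation}
where $r_p$ is the $r$-coordinate of $\zeta_p$. The angle $\phi$ of a nonzero solution of \eqref{eq:lin} obeys \eqref{eq:phi} with $I=0$. So $\hat\rho_p$ is the Poincar\'e rotation number of that equation: it is positive, and over $N$ periods of $\zeta_p$ the angle $\phi$ increases by $2\pi N\hat\rho_p+O(1)$, uniformly in the initial data. In particular,
\begin{equation}\label{eq:zeros}
z\text{ has }2N\hat\rho_p+O(1)\text{ zeros in $N$ periods of }\zeta_p .
\end{equation}

For distinct $x,y\in\Upsilon$ and $m\ge1$, let $2\pi W_m(x,y)$ be the increment of $\arg(\psi_\phi x-\psi_\phi y)$ over $0\le\phi\le2\pi m$. The function $W_m$ is continuous, and
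\begin{equation}\label{eq:sum}
W_m(x,y)=\sum_{j=0}^{m-1}W_1(f^jx,f^jy).
\end{equation}

\begin{lem}\label{lem:wind}
The winding numbers have the following properties.
\begin{itemize}
\item[(i)] $W_1$ is bounded, and $\iint_{\Upsilon\times\Upsilon}W_1\,dx\,dy=\vol(\M,\lambda)$.
\item[(ii)] $W_m(x,y)=m/\hat\rho_p+O(1)$, uniformly in $x\in\partial\Upsilon$ and $y\in\Upsilon\setminus\{x\}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If two solutions of \eqref{eq:disk} are at $x$ and $y$ at time $\phi$, their difference has angular velocity
\[
\Omega_\phi(x,y)=-\frac{\langle x-y,\ \nabla K(\phi,x)-\nabla K(\phi,y)\rangle}{\|x-y\|^2}.
\]
This is bounded because $\nabla K$ is Lipschitz. In polar coordinates $(s,\vartheta)$ centered at $y$, using $K=0$ on $\partial\Upsilon$,
\[
\int_\Upsilon\frac{\langle x-y,\nabla K(\phi,x)\rangle}{\|x-y\|^2}\,dx=\iint\partial_sK\,ds\,d\vartheta=-2\pi K(\phi,y).
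\]
By symmetry in $x$ and $y$ we get $\iint\Omega_\phi=4\pi\int_\Upsilon K(\phi,y)\,dy$. Since $\psi_\phi$ preserves area, $\iint W_1=\frac1{2\pi}\int_0^{2\pi}\big(\iint\Omega_\phi\big)d\phi$, and (i) follows from \eqref{eq:Stokes}.

(ii) While $\phi$ increases by $2\pi m$, the point $\psi_\phi x$ goes $m/\hat\rho_p+O(1)$ times around $\partial\Upsilon$. By convexity, $\psi_\phi x-\psi_\phi y$ always makes an angle of at most $\pi/2$ with the outer normal at $\psi_\phi x$.
\end{proof}

\subsection{A criterion for infinitely many brake orbits}

\begin{prop}\label{prop:crit}
If $\M$ carries only finitely many brake orbits, then $\vol(\M,\lambda)=T_p^2/\hat\rho_p$.
\end{prop}

\begin{proof}
The set $F$ of periodic points of $f$ on $\ell$ is finite. Put $\ell_m=f^{-m}(\ell)$. Each $\ell_m$ is an arc that cuts $\Upsilon$ into two parts of equal area.

\smallskip
\emph{Step 1. There is an interior fixed point $o$ of $f$ such that $\ell_j\cap\ell_m=\{o\}$ for all $j\ne m$.}

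If $x$ and $f^mx$ both lie on $\ell$ and $m\neq0$, then \eqref{eq:rev} gives $f^{-m}x=\sigma f^m\sigma x=f^mx$. So both points belong to $F$.

Suppose that $F$ has more than one point. Let $S\subset\ell$ be the segment between two consecutive points of $F$, and let $g$ be a positive iterate of $f$ fixing both. For $m\ge1$ the arc $g^mS$ meets $\ell$ only at its endpoints. Thus $g^mS-S$ is a simple closed curve in $\Upsilon$, and it encloses a signed area $c_m$ with $0<|c_m|\le T_p$. As a cycle, $g^mS-S=\sum_{j=0}^{m-1}g^j(gS-S)$. Hence $c_m=mc_1$, which is impossible for large $m$.

The arcs $\ell$ and $\ell_1$ both bisect the area, so they meet at an interior point $o$. Both $o$ and $f(o)$ lie in $F$. Therefore $F=\{o\}$ and $f(o)=o$, and the claim follows.

\smallskip
\emph{Step 2. Let $U_m$ be the set of pairs $(x,y)$ lying strictly on opposite sides of $\ell_m$. Then $\bigcup_{m\geq0}U_m$ has full measure in $\Upsilon\times\Upsilon$.}

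Each $\ell_m$ consists of two arcs from $o$ to $\partial\Upsilon$, which we call rays. Distinct rays meet only at $o$. Let $\delta(j,m)$ be the area of the sector running counterclockwise from a ray of $\ell_j$ to a ray of $\ell_m$, taken modulo $T_p/2$. It does not depend on the choice of rays, because $\ell_j$ and $\ell_m$ bisect the area. Additivity and invariance of area give
\[
\delta(0,m+1)=\delta(0,m)+\delta(m,m+1)=\delta(0,m)+\delta(0,1),
\]
so $\delta(0,m)=m\,\delta(0,1)$. This is nonzero for all $m\ge1$, since a ray of $\ell_m$ divides a half of $\Upsilon\setminus\ell$ into two sectors of positive area. Hence the $\delta(0,m)$ are dense in $\rr/\frac{T_p}2\zz$.

It follows that for any $\varepsilon>0$ and large $N$, the arcs $\ell_0,\dots,\ell_N$ cut $\Upsilon$ into sectors of area less than $\varepsilon$. Each $\ell_m$ with $m\geq1$ has exactly one ray in each half of $\Upsilon\setminus\ell$, so points in different sectors are separated by one of $\ell_0,\dots,\ell_N$. The pairs lying in a common sector have measure at most $\varepsilon T_p$, and the claim follows.

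\smallskip
\emph{Step 3. $W_m=m/\hat\rho_p+O(1)$ uniformly on $U_0\cap U_m$, for $m\ge1$.}

Let $(x,y)\in U_0\cap U_m$. Each of the four sectors cut out by $\ell$ and $\ell_m$ reaches $\partial\Upsilon$. So we can move $x$ to a point $x'\in\partial\Upsilon$ without meeting $\ell\cup\ell_m$. During this motion the $p$-components of $x-y$ and of $f^mx-f^my$ never vanish, and so the argument of each vector changes by less than $\pi$. Now $2\pi W_m$ is a continuous branch of the difference of these two arguments. Hence $|W_m(x,y)-W_m(x',y)|<1$, and Lemma \ref{lem:wind}(ii) applies.

\smallskip
\emph{Step 4. Conclusion.}

By \eqref{eq:sum} and Birkhoff's ergodic theorem, $W_m/m$ converges almost everywhere to an $(f\times f)$-invariant function $W_\infty$ with the same integral as $W_1$. Note that $U_m=(f\times f)^{-m}U_0$. By Poincar\'e recurrence, almost every pair in $U_0$ lies in $U_m$ for infinitely many $m\geq1$. So Step 3 gives $W_\infty=1/\hat\rho_p$ almost everywhere on $U_0$. By invariance and Step 2, the same holds almost everywhere on $\Upsilon\times\Upsilon$. Lemma \ref{lem:wind}(i) now gives $\vol(\M,\lambda)=\iint W_\infty=T_p^2/\hat\rho_p$.
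\end{proof}

\section{The volume estimates}\label{sec:vol}

We compare $H$ with the reduced Kepler Hamiltonian
\[
H_0=\frac12(p_r^2+p_z^2)+\frac1{2r^2}-\frac1{\sqrt{r^2+z^2}}
\]
at the same energy $h$. The two agree on $\{z=0\}$, so they have the same $\Upsilon$ and the same $T_p$.

\begin{lem}\label{lem:Kepler}
If $H=H_0$, then $f=\mathrm{id}$, $\hat\rho_p=1$ and $\vol(\M,\lambda)=T_p^2$.
\end{lem}

\begin{proof}
Every orbit other than $\zeta_p$ comes from an inclined Kepler ellipse in $\rr^3$ with a focus at the origin. In one revolution $z$ vanishes exactly twice, so the orbit closes up when $\phi$ has increased by $2\pi$. Thus $f=\mathrm{id}$. Since $\beta=0$, a Cartesian coordinate of the horizontal Kepler ellipse solves \eqref{eq:lin}. It has two zeros per period, so $\hat\rho_p=1$ by \eqref{eq:zeros}.

As $f=\mathrm{id}$, the continuous function $W_1$ takes integer values. The set of pairs of distinct points is connected, so $W_1$ is constant. By \eqref{eq:sum} and Lemma \ref{lem:wind}(ii) the constant is $1$, and Lemma \ref{lem:wind}(i) gives the volume.
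\end{proof}

\begin{prop}\label{prop:vol}
We have $\vol(\M,\lambda)\ge T_p^2/\sqrt{1+\beta}$, with equality exactly when $A_0=0$ and $B_1=\dots=B_{\fn}$.
\end{prop}

\begin{proof}
The function $t\mapsto t^{-1/2}$ is strictly convex, so
\begin{equation}\label{eq:Jensen}
\sum_{i=0}^{\fn}\frac{A_i}{\sqrt{r^2+B_iz^2}}\ \ge\ \frac1{\sqrt{r^2+(1+\beta)z^2}} .
\end{equation}
Hence $\{H\le h\}$ contains the compact set $E=\{H_0(p_r,p_z,r,\sqrt{1+\beta}\,z)\le h\}$. By Lemma \ref{lem:Kepler} and \eqref{eq:Stokes}, $2|E|=T_p^2/\sqrt{1+\beta}$. This proves the inequality.

If $A_0=0$ and $B_1=\dots=B_{\fn}$, the two sets coincide. Otherwise \eqref{eq:Jensen} is strict for $z\ne0$. A boundary point of $E$ with $z\ne0$ is then an interior point of $\{H\le h\}$, and so $|\{H\le h\}|>|E|$.
\end{proof}

\section{Estimates of the rotation number}\label{sec:rot}

\subsection{The planar Kepler orbit}

Let $\theta$ be the true anomaly of $\zeta_p$, so that
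\[
r_p=\frac1{1+\fe\cos\theta},\qquad \dot\theta=\frac1{r_p^2},\qquad \ddot r_p=\frac1{r_p^3}-\frac1{r_p^2}.
\]
For a nonzero solution of \eqref{eq:lin} put $u=z/r_p$, and write $'=d/d\theta$. Then
\[
u'=r_p\dot z-\dot r_pz,\qquad u''=r_p^2\,(r_p\ddot z-\ddot r_pz)=-(1+\beta r_p)\,u .
\]
So $u$ solves \eqref{eq:Hill}. By \eqref{eq:zeros} it has $2N\hat\rho_p+O(1)$ zeros in $[0,2\pi N]$.

\subsection{A solvable comparison equation}

\begin{prop}\label{prop:rot}
Inequality \eqref{eq:gap} holds. In particular $\hat\rho_p\ge\sqrt{1+\beta}$ for $\beta\ge0$, and the inequality is strict for $\beta>0$.
\end{prop}

\begin{proof}
Put
\[
k=\beta+\frac34,\qquad a=\frac{\beta\fe}{2k}\in\Big[0,\frac12\Big),\qquad w(\theta)=1+a\cos\theta .
\]
Apply the convexity of $t\mapsto1/t$ at the points $1$ and $1+\fe\cos\theta$, with weights $3/(4k)$ and $\beta/k$. This gives
\begin{equation}\label{eq:key}
1+\frac{\beta}{1+\fe\cos\theta}
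=\frac14+\Big(\frac34+\frac{\beta}{1+\fe\cos\theta}\Big)
\ \ge\ \frac14+\frac{k}{1+2a\cos\theta}
\ \ge\ \frac14+\frac{k}{w^2}.
\end{equation}
The Hill equation with the last coefficient can be solved explicitly. Let $\nu=\sqrt{k+(1-a^2)/4}$ and
\[
v(\theta)=\sqrt{w(\theta)}\,\sin\Big(\nu\int_0^\theta\frac{ds}{w(s)}\Big).
\]
Differentiating twice and using $2ww''-w'^2=1-a^2-w^2$, we find
\[
v''=\Big(\frac{2ww''-w'^2}{4w^2}-\frac{\nu^2}{w^2}\Big)v=-\Big(\frac14+\frac k{w^2}\Big)v .
\]
Since $\int_0^{2\pi}ds/w=2\pi/\sqrt{1-a^2}$, the function $v$ has $2N\nu/\sqrt{1-a^2}+O(1)$ zeros in $[0,2\pi N]$. By \eqref{eq:key} and Sturm's comparison theorem, $u$ has a zero in $(\theta_1,\theta_2]$ whenever $\theta_1<\theta_2$ are zeros of $v$. Letting $N\to\infty$, we obtain
\[
\hat\rho_p^{\,2}\ \ge\ \frac{\nu^2}{1-a^2}=\frac14+\frac{k}{1-a^2}\ \ge\ \frac14+k+ka^2=1+\beta+\frac{\beta^2\fe^2}{4\beta+3}.\qedhere
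\]
\end{proof}

\begin{rem}
The formula for $v$ is a classical Liouville transformation. Up to a constant factor, its phase is the eccentric anomaly of an auxiliary ellipse of eccentricity $a$. The point is to let $a$ vanish with $\beta$. Then \eqref{eq:key} is an identity at $\beta=0$, and small $\beta$ needs no separate treatment.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

The hypothesis $D\ge C$ means $\beta\ge0$. Propositions \ref{prop:rot} and \ref{prop:vol} give
\[
\hat\rho_p\ \ge\ \sqrt{1+\beta}\ \ge\ T_p^2/\vol(\M,\lambda).
\]
Equality on the left forces $\beta=0$, and equality on the right forces $A_0=0$ and $B_1=\dots=B_{\fn}=1+\beta$. So $\hat\rho_p>T_p^2/\vol(\M,\lambda)$ unless $A_0=0$ and $B_1=\dots=B_{\fn}=1$. When the inequality is strict, Proposition \ref{prop:crit} yields infinitely many brake orbits.

In the remaining case $H=H_0$. By Lemma \ref{lem:Kepler} we have $\hat\rho_p=1=T_p^2/\vol(\M,\lambda)$, and every point of $\ell$ is fixed by $f$. So there are again infinitely many brake orbits. \qed

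\begin{thebibliography}{99}

\bibitem{B15} G.~D. Birkhoff. The restricted problem of three bodies. \emph{Rend. Circ. Mat. Palermo}, 39:265--334, 1915.

\bibitem{CV00} A.~Chenciner and A.~Venturelli. Minima de l'int\'egrale d'action du probl\`eme newtonien de 4 corps de masses \'egales dans $\mathbf R^3$: orbites ``hip-hop''. \emph{Celestial Mech. Dynam. Astronom.}, 77(2):139--152, 2000.

\bibitem{CHHL23} D.~Cristofaro-Gardiner, U.~Hryniewicz, M.~Hutchings, and H.~Liu. Contact three-manifolds with exactly two simple Reeb orbits. \emph{Geom. Topol.}, 27(9):3801--3831, 2023.

\bibitem{CHHL26} D.~Cristofaro-Gardiner, U.~Hryniewicz, M.~Hutchings, and H.~Liu. Proof of Hofer--Wysocki--Zehnder's two or infinity conjecture. \emph{J. Amer. Math. Soc.}, 2026, online first.

\bibitem{DTW83} I.~Davies, A.~Truman, and D.~Williams. Classical periodic solutions of the equal-mass $2n$-body problem, $2n$-ion problem and the $n$-electron atom problem. \emph{Phys. Lett. A}, 99(1):15--18, 1983.

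\bibitem{F80} A.~Fathi. \emph{Transformations et hom\'eomorphismes pr\'eservant la mesure. Syst\`emes dynamiques minimaux}. Th\`ese, Orsay, 1980.

\bibitem{GG97} J.-M. Gambaudo and \'E.~Ghys. Enlacements asymptotiques. \emph{Topology}, 36(6):1355--1379, 1997.

\bibitem{G73} M.~C. Gutzwiller. The anisotropic Kepler problem in two dimensions. \emph{J. Math. Phys.}, 14:139--152, 1973.

\bibitem{HZ94} H.~Hofer and E.~Zehnder. \emph{Symplectic Invariants and Hamiltonian Dynamics}. Birkh\"auser, Basel, 1994.

\bibitem{HLOQS26} X.~Hu, L.~Liu, Y.~Ou, Z.~Qiao, and P.~A.~S. Salom\~ao. ECH constraints and twist dynamics in the spatial isosceles three-body problem. arXiv:2602.24025, 2026.

\bibitem{HLOSY25} X.~Hu, L.~Liu, Y.~Ou, P.~A.~S. Salom\~ao, and G.~Yu. A symplectic dynamics approach to the spatial isosceles three-body problem. \emph{J. Eur. Math. Soc.}, 2025, online first.

\bibitem{HOQ26} X.~Hu, Y.~Ou, and Z.~Qiao. Relative periodic orbits in the spatial anisotropic Kepler problem. \emph{Discrete Contin. Dyn. Syst.}, 52:434--447, 2026.

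\bibitem{HOQY26} X.~Hu, Y.~Ou, Z.~Qiao, and Y.~Yang. Relative periodic orbits in the Gutzwiller-type anisotropic Kepler problem and $n$-body problem. arXiv:2608.12901, 2026.

\bibitem{HQY26} X.~Hu, Z.~Qiao, and G.~Yu. Relative periodic solutions in spatial Kepler problem with symmetric perturbation. \emph{Nonlinearity}, 39:025001, 2026.

\bibitem{H16} M.~Hutchings. Mean action and the Calabi invariant. \emph{J. Mod. Dyn.}, 10:511--539, 2016.

\bibitem{K18} J.~Kang. On reversible maps and symmetric periodic points. \emph{Ergodic Theory Dynam. Systems}, 38, 2018. arXiv:1410.3997.

\bibitem{LC22} P.~Le Calvez. A finite dimensional proof of a result of Hutchings about irrational pseudo-rotations. arXiv:2207.07319, 2022.

\bibitem{P21} A.~Pirnapasov. Hutchings' inequality for the Calabi invariant revisited with an application to pseudo-rotations. arXiv:2102.09533, 2021.

\bibitem{S14} E.~Shelukhin. Enlacements asymptotiques revisit\'es. arXiv:1411.1458, 2014.

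\bibitem{TV07} S.~Terracini and A.~Venturelli. Symmetric trajectories for the $2N$-body problem with equal masses. \emph{Arch. Ration. Mech. Anal.}, 184(3):465--493, 2007.

\end{thebibliography}

\end{document}
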